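\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\Ghat}{\widehat{\Gamma}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\MW}{\textup{MW}}
\newcommand{\HPmw}{\operatorname{HP}^{\textup{MW}}}
\newcommand{\HPred}{\operatorname{HP}^{\textup{red}}}
\newcommand{\SR}{\operatorname{SR}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\HH}{H}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

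\begin{document}

\title{The Hasse principle on average for subvarieties of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mordell-Weil sieve is expected to detect the absence of rational points on any subvariety of an abelian variety. We prove a dichotomy for every abelian variety $A$ over $\Q$. Either the sieve succeeds for $100\%$ of the members of every base point free family in every power of $A$, or a positive proportion of the members of some such family are counterexamples. The first case occurs exactly when the image of $A(\Q)$ modulo $q$ has size $q^{o(1)}$ along a sequence of integers $q$. We deduce that the conjectures on the Hasse principle for finite descent, the Brauer-Manin obstruction and the sieve each imply this bound. We also prove a converse to Poonen's heuristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g \ge 1$ over $\Q$ and let $\Gamma = A(\Q)$. Write $A(\A_\Q)_\bullet$ for the group of connected components of the adelic points. For a closed subscheme $X \subset A$, let $X(\A_\Q)^{\MW}$ be the set of adelic points of $X$ whose class in $A(\A_\Q)_\bullet$ lies in the closure of $\Gamma$. We study two forms of the Hasse principle for the Mordell-Weil sieve. In the second, $S$ ranges over the sets of primes of good reduction that have natural density $1$.
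\begin{align*}
\HPmw: &\quad \text{If $X(\Q) = \emptyset$, then $X(\A_\Q)^{\MW} = \emptyset$.}\\
\HPred: &\quad \text{If $X(\Q) = \emptyset$, then the closure of $\Gamma$ in $\textstyle\prod_{p \in S}A(\F_p)$ misses $\textstyle\prod_{p \in S} X(\F_p)$.}
\end{align*}

Let $\calA/\Z$ be the N\'eron model, and let $\Gamma_q$ be the image of $\Gamma$ in $\calA(\Z/q\Z)$. The next two statements say that $\Gamma$ has \defi{small reductions}. Neither involves a subvariety.
\begin{align*}
\SR: &\quad \liminf_{q \to \infty} \frac{\log \#\Gamma_q}{\log q} = 0.\\
\SR^+: &\quad \text{For every $\epsilon > 0$ there are $c > 0$ and arbitrarily large $B$ such that $\#\Gamma_q \le q^\epsilon$}\\
&\quad \text{for some product $q$ of at least $c\pi(B)$ distinct primes $p \le B$.}
\end{align*}

A \defi{family} in $A^m$ is a closed subscheme $\calX \subset A^m \times \mathbf{A}^n$, with members $X_t$ for $t \in \Z^n$. It is \defi{base point free} if there is no $x \in A^m(\overline{\Q})$ with $\{x\} \times \mathbf{A}^n \subset \calX$. Densities in $\Z^n$ are taken with respect to the cubes $[-T,T]^n$. Our first theorem determines exactly when $\HPmw$ holds on average. More precise statements are given in Theorems~\ref{thm:small} and~\ref{thm:large}.

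\begin{Theorem}\label{thm:dichotomy}
Let $A$ be an abelian variety over $\Q$.
\begin{enumerate}
\item\label{it:a} If $\SR$ holds, then in every base point free family in a power of $A$ we have $X_t(\A_\Q)^{\MW} = \emptyset$ for a set of $t$ of density $1$.
\item\label{it:b} If $\SR$ fails, then there is a base point free family in a power of $A$ in which $\HPmw$ fails for a set of $t$ of positive lower density.
\end{enumerate}
In particular, $\HPmw$ holds for $100\%$ of the members of every such family if and only if $\SR$ holds.
\end{Theorem}

\begin{Theorem}\label{thm:necessary}
Suppose that one of the Mordell-Weil sieve, finite descent, or the Brauer-Manin obstruction is the only obstruction to the Hasse principle for smooth, geometrically connected, ample divisors in powers of $A$. Then $\SR$ holds.
\end{Theorem}

\begin{Theorem}\label{thm:density}
If $\HPred$ holds for all smooth, geometrically connected, ample divisors in powers of $A$, then $\SR^+$ holds.
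\end{Theorem}

For an abelian variety over a number field, these theorems can be applied to its Weil restriction to $\Q$.

The hypotheses of Theorems~\ref{thm:necessary} and~\ref{thm:density} are expected to hold. The question goes back to Scharaschkin \cite{Scharaschkin} and Skorobogatov \cite[p.~133]{Skorobogatov} for curves; see also \cite{Stoll}, \cite[Question 7.4]{Poonen} and \cite[Conjecture C]{PoonenVoloch}. Creutz \cite{CreutzWA} showed that $\HPmw$ for all subvarieties of $A$ implies the corresponding form of weak approximation. Over global function fields $\HPmw$ is a theorem when $A$ has no nonzero isotrivial quotient \cite{CreutzAML}, following earlier work in \cite{PoonenVoloch}. Over number fields the conjectures are open, and we neither prove nor disprove them. In particular, we expect that case~\eqref{it:b} of Theorem~\ref{thm:dichotomy} never occurs.

The main theoretical evidence over number fields is Poonen's heuristic \cite[Section 7]{Poonen}. It makes two assumptions: that the sets $X(\F_p)$ behave like independent random subsets of $A(\F_p)$, and that $\#A(\F_p)$ is often free of large prime factors. The second assumption is used there to obtain a bound of the form $\SR^+$ (see Proposition~\ref{prop:poonen}). Theorem~\ref{thm:dichotomy}\eqref{it:a} is Poonen's count, with an algebraic family in place of the random sets. The main content of this paper is the converse direction: the bound that the heuristic assumes is implied by the conjecture that it supports.

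This identifies an analytic problem that any proof of the conjectures has to solve. Let $P \in \Gamma$ have infinite order, and let $D_n$ be the largest $q$ such that $nP \equiv 0 \bmod q$. This is the divisibility sequence of \cite{Silverman}. Since $D_n \ge q$ for $n = \#\Gamma_q$, the hypothesis of Theorem~\ref{thm:necessary} implies
\begin{equation}\label{eq:gcd}
\limsup_{n \to \infty} \frac{\log D_n}{\log n} = \infty\,.
\end{equation}
For elliptic curves~\eqref{eq:gcd} follows from Siegel's theorem, and its analogue for $\gcd(a^n-1,b^n-1)$ follows from \cite{APR}. If $g \ge 2$ and $\Z P$ is Zariski dense, then Vojta's conjecture gives only an upper bound for $D_n$ \cite{Silverman}, while the formal group shows that the limit in~\eqref{eq:gcd} is at least $1$. When $g \ge 2$ and $\operatorname{End}(A_{\overline\Q}) = \Z$, we know of no approach to~\eqref{eq:gcd}, even under the generalized Riemann hypothesis. A consequence for the orders of $P$ modulo individual primes is given in Corollary~\ref{cor:new}.

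The converse is proved by the circle method on $\Zhat$. If $\SR$ fails, a general pencil on $A$ carries Haar measure on the closure of $\Gamma$ to a measure on $\Zhat$ of positive dimension (Section~\ref{sec:distribution}). By a theorem of Bourgain, sums of products of its values then fill an open subgroup of $\Zhat$ (Section~\ref{sec:products}). This subgroup contains a root of a polynomial that has no rational root, which gives the counterexamples (Section~\ref{sec:large}). To make them smooth we use Faltings' theorem and the pullback argument of \cite[Theorem 4.1]{CreutzWA}.

Throughout, $\Ghat$ is the profinite completion of $\Gamma$, with its Haar probability measure. It maps onto the closure of $\Gamma$ in $A(\A_\Q)_\bullet$, and $x_p \in A(\Q_p) = \calA(\Z_p)$ denotes the image of $x \in \Ghat$. Fix $s$ with $2^s \ge (s+1)g+3$. The N\'eron model is quasi-projective \cite[6.4, Theorem 1]{BLR}, and we fix an immersion $\calA \to \PP^N_\Z$. After composing with a Veronese embedding, we may assume that any $2^s$ distinct points of $A(\overline\Q)$ are linearly independent. Forms are evaluated at points over $\Q$ or $\Q_p$ using primitive coordinate vectors. We write $\omega(q)$ for the number of primes dividing $q$. We use that the number of divisors of $q$ is $q^{o(1)}$, as is $C^{\omega(q)}$ for fixed $C$.

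\section{The sieve when reductions are small}\label{sec:small}

The aim of this section is the following estimate, which contains Theorem~\ref{thm:dichotomy}\eqref{it:a}.

\begin{Theorem}\label{thm:small}
For each base point free family in $A^m$ there are $C,\eta > 0$ such that, for every $q \ge 1$, the set of $t$ with $X_t(\A_\Q)^{\MW} \neq \emptyset$ has upper density at most $C(\#\Gamma_q)^mq^{-\eta}$.
\end{Theorem}

\begin{Lemma}\label{lem:zeros}
Let $f \in \Z_p[T_1,\dots,T_n]$ have degree at most $D$, where $n,D \ge 1$, and suppose some coefficient of $f$ is a unit. For real $j \ge 0$, the set of $t \in \Z_p^n$ with $v_p(f(t)) \ge j$ has measure at most $nDp^{-j/(nD)}$.
\end{Lemma}

\begin{proof}
We may assume $j > 0$. If $n = 1$, then over $\overline{\Q}_p$ the polynomial $f$ is a unit times a product of at most $D$ factors $aT-b$ with $\min(v_p(a),v_p(b)) = 0$. If $v_p(f(t)) \ge j$, then $v_p(at-b) \ge j/D$ for one of these factors. This forces $a$ to be a unit and confines $t$ to a set of measure at most $p^{-j/D}$.

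For $n > 1$, view $f$ as a polynomial in $T_n$. One of its coefficients $f_0(T_1,\dots,T_{n-1})$ has a unit coefficient. By induction, the set where $v_p(f_0) \ge (n-1)j/n$ has measure at most $(n-1)Dp^{-j/(nD)}$. Outside this set, specializing the first $n-1$ variables gives a polynomial whose content has valuation less than $(n-1)j/n$. The case of one variable bounds this contribution by $Dp^{-j/(nD)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Embed $A^m$ by the Segre map. Let $\calX$ be cut out by polynomials $F_i(x,T)$ with integer coefficients, homogeneous in $x$ and of degree at most $D$ in $T$. Their coefficients with respect to $T$ are forms in $x$ with no common zero on $A^m$. By the Nullstellensatz there is an integer $c \ge 1$ such that, for every $\gamma \in \Gamma^m$ and every $p$, some $F_i(\gamma,T)$ has a coefficient of valuation at most $v_p(c)$. Apply Lemma~\ref{lem:zeros} and the Chinese remainder theorem. The proportion of $t \in (\Z/q\Z)^n$ with $F_i(\gamma,t) \equiv 0 \bmod q$ for all $i$ is then at most
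\[
(nD)^{\omega(q)}(q/c)^{-1/(nD)}\,.
\]
These congruences depend only on the class of $\gamma$ in $\Gamma_q^m$. If $X_t(\A_\Q)^{\MW} \ne \emptyset$, they hold for some $\gamma$. Summing over $\Gamma_q^m$ gives the theorem with $\eta = 1/(2nD)$.
\end{proof}

For comparison, we recall the step in \cite[Section 7]{Poonen} that uses the smoothness conjecture made there.

\begin{Proposition}\label{prop:poonen}
Suppose there are $c > 0$ and arbitrarily large $B$ such that, for at least $c\pi(B)$ primes $p \le B$ of good reduction, $\#A(\F_p)$ has no prime factor exceeding $B^{1/2}$. Then $\SR^+$ holds, and hence so does $\SR$.
\end{Proposition}

\begin{proof}
Let $q$ be the product of these primes, so $\log q \gg B/\log B$. The exponent of $\Gamma_q$ is a product of at most $B^{1/2}$ prime powers, each at most $(4B)^g$. Since $\Gamma$ is finitely generated, $\log\#\Gamma_q \ll B^{1/2}\log B$.
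\end{proof}

\section{The distribution of $\Ghat$ in residue classes}\label{sec:distribution}

Let $\calQ$ be a nonempty set of positive integers closed under taking divisors and least common multiples. In this section we assume that there are $c_1,\delta > 0$ with
\begin{equation}\label{eq:large}
\#\Gamma_q \ge c_1q^\delta \quad\text{for all } q \in \calQ\,.
\end{equation}
When $\calQ$ is the set of all positive integers, this is the negation of $\SR$.

Let $W$ be the affine space of pairs $\lambda = (\lambda_0,\lambda_1)$ of linear forms on $\PP^N$. For $\lambda \in W(\Z)$ and $P \in A(\Q_p)$, define $y_\lambda(P) \in \Z_p$ as follows. It is $\lambda_0(P)/\lambda_1(P)$ if this ratio is defined and integral. Otherwise it is $\lambda_1(P)/\lambda_0(P)$ if that ratio is defined, and it is $0$ if both forms vanish at $P$. In all cases
\begin{equation}\label{eq:sigma}
\lambda_\sigma(P) = y_\lambda(P)\,\lambda_{1-\sigma}(P) \quad\text{for some } \sigma \in \{0,1\}\,.
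\end{equation}
This gives a Borel map $y_\lambda : \Ghat \to \Zhat$, $x \mapsto (y_\lambda(x_p))_p$. Put $h(\lambda) = \gcd(h_1(\lambda),h_2(\lambda))$, where $h_1,h_2$ are the coprime polynomials supplied by Lemma~\ref{lem:cubes} below.

\begin{Theorem}\label{thm:frostman}
There is $\kappa > 0$ with the following property. For all integers $M,H \ge 1$ there is $C$ such that
\[
\operatorname{meas}\{x \in \Ghat : y_\lambda(Mx) \equiv a \bmod q\} \le Cq^{-\kappa}
\]
for all $q \in \calQ$, all $a \in \Z$ and all $\lambda \in W(\Z)$ with $1 \le h(\lambda) \le H$.
\end{Theorem}

A \defi{cube} in an abelian group is a collection of points $P_I = P + \sum_{i \in I}Q_i$, indexed by the subsets $I \subset \{1,\dots,s\}$. For $P,Q \in A(\Q_p)$, let $v_p(P,Q)$ be the supremum of the $j$ such that $P$ and $Q$ agree in $\calA(\Z/p^j\Z)$. It depends only on $P-Q$. Since $\calA \to \PP^N_\Z$ is an immersion, it is also the least valuation of a $2 \times 2$ minor of the coordinate vectors of $P$ and $Q$.

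\begin{Lemma}\label{lem:cubes}
There are nonzero polynomials $h_1,h_2 \in \Z[W]$, coprime over $\Q$, and integers $c_2,e \ge 1$ such that
\[
\min_I v_p\big((a_0\lambda_0+a_1\lambda_1)(P_I)\big) \le v_p(c_2) + e\,v_p(h(\lambda)) + e\sum_{I \ne J}v_p(P_I,P_J)
\]
for every prime $p$, every $\lambda \in W(\Z)$, every primitive $(a_0,a_1) \in \Z_p^2$ and every cube $(P_I)$ in $A(\Q_p)$.
\end{Lemma}

\begin{proof}
The cubes in $A$ form a closed subvariety of $(\PP^N)^{2^s}$ of dimension $(s+1)g$. Fix a cube with distinct vertices and a point $(a_0:a_1) \in \PP^1$. By our choice of embedding, the vanishing of $a_0\lambda_0+a_1\lambda_1$ on this cube imposes $2^s$ independent linear conditions on $\lambda$. Let $Z \subset W$ be the Zariski closure of the set of $\lambda$ for which this happens for some such cube and some $(a_0:a_1)$. It is defined over $\Q$ and has codimension at least $2^s-(s+1)g-1 \ge 2$. Its ideal therefore contains nonzero coprime polynomials $h_1,h_2 \in \Z[W]$.

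Now work in the polynomial ring over $\Z$ in $\lambda$, $a_0$, $a_1$ and vectors $x_I$ of $N+1$ variables. Let $\mathfrak a$ be the ideal generated by the multihomogeneous equations of the variety of cubes and by the polynomials $(a_0\lambda_0+a_1\lambda_1)(x_I)$. Let $\Delta$ be a product, over the ordered pairs $I \ne J$, of one $2\times 2$ minor of $(x_I,x_J)$. At a zero of $\mathfrak a$ over $\overline\Q$ where $a_j\Delta \ne 0$, the $x_I$ are nonzero and define a cube with distinct vertices, so $\lambda \in Z$. Thus $h_ia_j\Delta$ vanishes at every such zero of $\mathfrak a$, and it clearly vanishes at the others.

By the Nullstellensatz there are $c_2,e \ge 1$ with $c_2(h_ia_j\Delta)^e \in \mathfrak a$ for each of the finitely many choices of $i$, $j$ and $\Delta$. Evaluate at the given $p$-adic data, choosing $i$, $j$ and $\Delta$ so as to minimize the valuation.
\end{proof}

\begin{Lemma}\label{lem:szemeredi}
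Let $E \subset \Ghat$ be open and closed, of measure $\alpha$. For independent random $x,u_1,\dots,u_s \in \Ghat$, the probability that the cube $x_I = x + \sum_{i \in I}u_i$ lies in $E$ is at least $\alpha^{2^s}$.
\end{Lemma}

\begin{proof}
This is Szemer\'edi's cube lemma, which holds for all $s \ge 0$ by induction. Condition on $u_s$ and apply the case $s-1$ to $E \cap (E-u_s)$. This set has average measure $\alpha^2$, so Jensen's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frostman}]
By~\eqref{eq:sigma}, the set in question is covered by the $2^{\omega(q)}$ open and closed sets
\[
E_\sigma = \{x \in \Ghat : v_p\big((\lambda_{\sigma_p}-a\lambda_{1-\sigma_p})(Mx_p)\big) \ge v_p(q) \text{ for all } p \mid q\}\,,
\]
where each $\sigma_p$ is $0$ or $1$. Suppose a cube $(x_I)$ lies in $E_\sigma$. Let $d_{IJ}$ be the largest divisor $d$ of $q$ such that $M(x_I-x_J)$ maps to $0$ in $\Gamma_d$. Apply Lemma~\ref{lem:cubes} to the cube $(Mx_I)$ at each $p \mid q$. It bounds $v_p(q)$, and the bound remains true when each term of the sum is replaced by its minimum with $v_p(q)$. Hence
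\[
q \le c_2H^e\prod_{I \ne J}d_{IJ}^e\,,
\]
and so $d_{IJ} \ge (q/c_2H^e)^{1/(4^se)}$ for some $I \ne J$.

For a random cube, $x_I-x_J$ is Haar distributed when $I \ne J$. For $d \mid q$, the probability that $M(x_I-x_J)$ maps to $0$ in $\Gamma_d$ is
\[
\frac{1}{\#(M\Gamma_d)} \le \frac{[\Gamma:M\Gamma]}{c_1d^\delta}\,,
\]
by~\eqref{eq:large}. Sum over $I$, $J$ and the divisors $d$ of $q$ that exceed the bound above or equal it. Lemma~\ref{lem:szemeredi} then gives
\[
\operatorname{meas}(E_\sigma)^{2^s} \ll q^{-\delta/(4^se)+o(1)}\,,
\]
uniformly in $a$, $\sigma$ and $\lambda$. The theorem follows with $\kappa = \delta/(2\cdot 8^se)$.
\end{proof}

\section{Sums of products in $\Zhat$}\label{sec:products}

For integers $r,k \ge 1$ put
\[
F = F_{r,k} = \sum_{i=1}^{2r}(-1)^i\,y_{i1}y_{i2}\cdots y_{ik}\,.
\]
Call a Borel probability measure $\mu$ on $\Zhat$ \defi{$(C,\kappa)$-regular} if $\mu(a+q\Zhat) \le Cq^{-\kappa}$ for all $a \in \Z$ and $q \in \calQ$.

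\begin{Theorem}\label{thm:products}
For each $\kappa > 0$ there are $r,k \ge 1$, and for each $C$ there is then an integer $L \ge 1$, with the following property. Suppose the $y_{ij}$ are independent and have a common $(C,\kappa)$-regular distribution. Then for every $z \in L\Zhat$ and $q \in \calQ$, the congruence $F(y) \equiv z \bmod q$ has positive probability.
\end{Theorem}

We use the following theorem of Bourgain \cite{Bourgain}, in the form stated in \cite[Lemma 1]{BourgainGaraev}. Write $\mathbf{e}_q(t) = \exp(2\pi i t/q)$.

\begin{Theorem}[Bourgain]\label{thm:bourgain}
For each $\gamma > 0$ there are $\epsilon,\tau,C_0 > 0$ and an integer $k \ge 1$ with the following property. Let $q$ be arbitrary, and let $S_1,\dots,S_k \subset \Z/q\Z$ satisfy $\#S_i > q^\gamma$. Suppose that for every divisor $d > q^\epsilon$ of $q$, each residue class modulo $d$ contains fewer than $d^{-\gamma}\#S_i$ elements of $S_i$. Then for all $\xi$ prime to $q$,
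\[
\Big|\sum_{y_1 \in S_1}\cdots\sum_{y_k \in S_k}\mathbf{e}_q(\xi y_1\cdots y_k)\Big| \le C_0q^{-\tau}\,\#S_1\cdots\#S_k\,.
\]
\end{Theorem}

\begin{Lemma}\label{lem:decay}
For each $\kappa > 0$ there are $k \ge 1$ and $\tau' > 0$, and for each $C$ there is then $C'$, such that every $(C,\kappa)$-regular measure $\mu$ satisfies
\[
\Phi(\xi,q) := \Big|\int \mathbf{e}_q(\xi y_1\cdots y_k)\,d\mu(y_1)\cdots d\mu(y_k)\Big| \le C'q^{-\tau'}
\]
for all $q \in \calQ$ and all $\xi$ prime to $q$.
\end{Lemma}

\begin{proof}
Apply Theorem~\ref{thm:bourgain} with $\gamma = \kappa/2$. We may assume $\epsilon < 1$. Put $\eta = \epsilon\kappa/4$. By enlarging $C'$ we may also assume $q^\eta > \max(C,1)$.

Let $\mu_q$ be the image of $\mu$ on $\Z/q\Z$, and put $S_u = \{y : \mu_q(y) > u\}$ for $0 < u < 1$. Then $\mu_q = \int_0^1 1_{S_u}\,du$. Thus $\mu_q$ is a mixture of the uniform measures on the sets $S_u$, with weight $\#S_u\,du$. Call $u$ good if $u\,\#S_u \ge q^{-\eta}$. The other values of $u$ have total weight at most
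\[
\int_0^{q^{-2}}q\,du + \int_{q^{-2}}^1 q^{-\eta}\,\frac{du}{u} = q^{-1}+2q^{-\eta}\log q\,.
\]
Let $u$ be good, and let $d > q^\epsilon$ divide $q$. Since $u1_{S_u} \le \mu_q$, the proportion of $S_u$ in any residue class modulo $d$ is at most
\[
q^\eta Cd^{-\kappa} < q^{2\eta}d^{-\kappa} < d^{-\gamma}\,.
\]
Taking $d = q$ shows that $\#S_u > q^\gamma$. So Theorem~\ref{thm:bourgain} applies to any $k$ sets $S_u$ with $u$ good. Therefore $\Phi(\xi,q) \le C_0q^{-\tau}+k(q^{-1}+2q^{-\eta}\log q)$, and we can take $\tau' = \min(\tau,\eta,1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Take $k,\tau',C'$ from Lemma~\ref{lem:decay}, and choose $r$ with $2r\tau' \ge 3$. Choose an integer $d_0 \ge 1$ with $\sum_{d > d_0}(C')^{2r}d^{-2} < 1$, and put $L = d_0!$. The terms of $F$ are independent, and $r$ of them have each sign. Fourier inversion on $\Z/q\Z$ therefore gives
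\[
q\cdot\Pr\big(F(y) \equiv z \bmod q\big) = \sum_{d \mid q}\ \sum_{\xi \in (\Z/d\Z)^\times}\Phi(\xi,d)^{2r}\,\mathbf{e}_d(-\xi z)\,.
\]
The term $d = 1$ equals $1$. The other terms with $d \le d_0$ are nonnegative, because $z \equiv 0 \bmod d$. The terms with $d > d_0$ have total absolute value less than $1$.
\end{proof}

\section{The sieve when reductions are large}\label{sec:large}

We now construct hypersurfaces on which the sieve fails.

\begin{Theorem}\label{thm:large}
Assume~\eqref{eq:large}. There are integers $m,M \ge 2$, a set $\Lambda \subset W(\Z)$ of positive lower density, and a polynomial $\phi_\lambda(x_1,\dots,x_m)$ in $\lambda$ and $x$ with integer coefficients, homogeneous of positive degree in each $x_i$, with the following properties. The family
\[
X_\lambda = \{x \in A^m : \phi_\lambda(Mx) = 0\}
\]
is base point free, and for every $\lambda \in \Lambda$:
\begin{enumerate}
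\item\label{it:1} $X_\lambda(\Q) = \emptyset$;
\item\label{it:2} $X_\lambda(\R)$ meets every connected component of $A^m(\R)$;
\item\label{it:3} there is $x \in \Ghat^m$ with $\phi_\lambda(Mx) \equiv 0 \bmod q$ for all $q \in \calQ$.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Part~\eqref{it:a} follows from Theorem~\ref{thm:small}. If $\SR$ fails, apply Theorem~\ref{thm:large} with $\calQ$ the set of all positive integers. Then~\eqref{it:3} says that $x_p \in X_\lambda(\Q_p)$ for all $p$. Together with~\eqref{it:2}, this gives a point of $X_\lambda(\A_\Q)^{\MW}$. By~\eqref{it:1}, $\HPmw$ fails for $X_\lambda$.
\end{proof}

\begin{Lemma}\label{lem:Lambda}
For large $H$, the set $\Lambda$ of $\lambda \in W(\Z)$ satisfying the following conditions has positive lower density.
\begin{enumerate}
\item[(i)] The values of $\lambda_0$ and $\lambda_1$ at the identity of $A$ are odd.
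\item[(ii)] There is a path in the identity component $A(\R)^0$ on which $\lambda_0$ does not vanish and $\lambda_1/\lambda_0$ takes both signs.
\item[(iii)] $1 \le h(\lambda) \le H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Condition (i) defines a nonempty union of residue classes modulo $2$. Condition (ii) defines an open cone in $W(\R)$. The cone is nonempty, as one sees from a short path joining two distinct points. So (i) and (ii) hold together on a set of positive lower density.

It remains to show that the upper density of the set where (iii) fails tends to $0$ as $H \to \infty$. Since $h_1$ and $h_2$ are coprime, Ekedahl's theorem \cite{Ekedahl} (see also \cite[Lemma 5.1]{PoonenSquarefree}) applies. It says that the upper density of the set of $\lambda$ for which some prime $p > B$ divides both $h_1(\lambda)$ and $h_2(\lambda)$ tends to $0$ as $B \to \infty$. For each of the remaining primes $p \le B$, the density of the set where $p^j \mid h_1(\lambda)$ tends to $0$ as $j \to \infty$, by Lemma~\ref{lem:zeros}.
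\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $M = 2\,\#\Gamma_2$, and take $H$ and $\Lambda$ from Lemma~\ref{lem:Lambda}. By Theorem~\ref{thm:frostman} there are $C$ and $\kappa$ such that the distribution of $y_\lambda(Mx)$ is $(C,\kappa)$-regular for all $\lambda \in \Lambda$. Take $F = F_{r,k}$ and $L$ from Theorem~\ref{thm:products}. Put $m = 2rk$ and relabel the variables of $F$ as $y_1,\dots,y_m$.

The polynomial $(T^2-13)(T^2-17)(T^2-221)$ has a root in every $\Z_p$. Hence
\[
R(T) = (T^2-13L^2)(T^2-17L^2)(T^2-221L^2)
\]
has a root $z \in L\Zhat$. It has no rational root. Since $F$ has degree $1$ in each variable, there is an integer polynomial $G$, homogeneous of degree $6$ in each of $m$ pairs of variables, such that
\begin{equation}\label{eq:G}
G(y_1w_1,w_1;\dots;y_mw_m,w_m) = (w_1\cdots w_m)^6R(F(y))\,.
\end{equation}
Define
\[
\phi_\lambda(x) = \prod_{\sigma \in \{0,1\}^m}G\big(\lambda_{\sigma_1}(x_1),\lambda_{1-\sigma_1}(x_1);\dots;\lambda_{\sigma_m}(x_m),\lambda_{1-\sigma_m}(x_m)\big)\,.
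\]
Given $x \in A^m(\overline\Q)$, take $\lambda_0 = \lambda_1$ to be a form that vanishes at none of the $Mx_i$. Since $R(F(1,\dots,1)) = R(0) \ne 0$, we have $x \notin X_\lambda$. So the family is base point free. From now on let $\lambda \in \Lambda$.

To prove~\eqref{it:1}, let $\gamma \in \Gamma^m$. Each $M\gamma_i$ is congruent to the identity modulo $2$, so $\lambda_0(M\gamma_i)$ and $\lambda_1(M\gamma_i)$ are nonzero by (i). By~\eqref{eq:G}, each factor of $\phi_\lambda(M\gamma)$ is a nonzero multiple of the value of $R$ at a rational number. Hence $\phi_\lambda(M\gamma) \neq 0$.

To prove~\eqref{it:2}, note that the component group of $A^m(\R)$ is killed by $2$. So multiplication by $M$ maps each component onto $(A(\R)^0)^m$, and it suffices to find a zero of $\phi_\lambda$ there. By (ii) there is $b > 0$ such that $\lambda_0/\lambda_1$ takes every value in $[b,\infty)$ on $A(\R)^0$. Set all variables of $F$ equal to $b$, except for one variable in a term with positive sign, which we set equal to $b+b^{1-k}L\sqrt{13}$. Then $F = L\sqrt{13}$, which is a root of $R$. This gives a zero of the factor with $\sigma = (0,\dots,0)$.

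To prove~\eqref{it:3}, let $K_q$ be the closed set of $x \in \Ghat^m$ with $\phi_\lambda(Mx) \equiv 0 \bmod q$. For $q \in \calQ$, Theorem~\ref{thm:products} gives $x \in \Ghat^m$ such that the elements $y_i = y_\lambda(Mx_i)$ satisfy $F(y) \equiv z \bmod q$. Then $R(F(y)) \equiv 0 \bmod q$. For each $p \mid q$, choose the $\sigma_i$ as in~\eqref{eq:sigma}. By~\eqref{eq:G} the corresponding factor of $\phi_\lambda(Mx_p)$ has valuation at least $v_p(q)$, and the other factors are integral. Thus $K_q \ne \emptyset$. Since $\calQ$ is closed under least common multiples, compactness shows that $\bigcap_{q \in \calQ}K_q \ne \emptyset$.
\end{proof}

\section{Finite descent and the Brauer-Manin obstruction}\label{sec:smooth}

The hypersurfaces $X_\lambda$ are singular and reducible. The next proposition replaces them by smooth ones.

\begin{Proposition}\label{prop:smooth}
Let $m \ge 2$, and let $X \subset A^m$ be the zero scheme of a section $\phi$ of an ample, globally generated line bundle $\calL$. Suppose $X(\Q) = \emptyset$, and let $x \in \Ghat^m$. Then there are a smooth, geometrically connected, ample divisor $Y \subset A^{2m+1}$, a morphism $\rho(a) = la+P$ with $l \ge 1$ and $P \in \Gamma^{2m+1}$, and a point $x' \in \Ghat^{2m+1}$, such that
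\[
Y(\Q) = \emptyset\,,\qquad \rho(x') = (x,0)\,,\qquad \rho^{-1}(X \times \{0\}) \subset Y\,.
\]
\end{Proposition}

\begin{proof}
Let $\calL'$ be very ample on $A^{m+1}$, with a section $\psi$ that does not vanish at $0$. Let $V'$ be the space of sections of $\calL'$ that vanish at $0$. For $\theta \in V = \HH^0(A^m,\calL)\otimes V'$, let $Y_\theta \subset A^m \times A^{m+1}$ be the zero scheme of $\phi\otimes\psi+\theta$. It is an ample divisor, and it meets $A^m \times \{0\}$ in $X \times \{0\}$.

We claim that $Y_\theta$ is smooth for general $\theta$. Away from $A^m \times \{0\}$ this is Bertini's theorem, since $V$ has no base points there. Near $A^m \times\{0\}$, trivialize $\calL'$ by $\psi$. The derivative of the equation in the direction of $A^{m+1}$ is the image of $\theta$ under the surjection $V \to \HH^0(A^m,\calL)\otimes T_0^*A^{m+1}$. This is a general section of a globally generated bundle whose rank exceeds $\dim A^m$, so it has no zeros. This proves the claim. Fix such a $\theta$ defined over $\Q$.

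By Faltings' theorem \cite{Faltings}, $Y_\theta(\Q)$ is a finite union of cosets of subgroups of $\Gamma^{2m+1}$. Suppose $(x,0)$ lies in the closure of one of these cosets in $\Ghat^{2m+1}$. Then $0$ lies in the closure of the projection of the coset to $\Gamma^{m+1}$. Cosets in a finitely generated abelian group are closed in the profinite topology, so this projection contains $0$. This gives a rational point on $X$, a contradiction.

Hence $(x,0)$ is not in the closure of $Y_\theta(\Q)$. As in \cite[Theorem 4.1]{CreutzWA}, we can then write $(x,0) = lx'+P$ with $P \in \Gamma^{2m+1}$ and with $P+l\Gamma^{2m+1}$ disjoint from $Y_\theta(\Q)$. Take $Y = \rho^{-1}(Y_\theta)$. It has no rational points, and it is smooth and ample because $\rho$ is finite \'etale. It is geometrically connected because it is ample and has positive dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
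Suppose $\SR$ fails. Take $X = X_\lambda$ and $x$ from Theorem~\ref{thm:large}, with $\calQ$ the set of all positive integers, and apply Proposition~\ref{prop:smooth}. Put $A' = A^{2m+1}$. We have $x'_p \in Y(\Q_p)$ for all $p$. The morphism $\rho$ maps the component of $A'(\R)$ determined by $x'$ onto the one determined by $(x,0)$, so the former meets $Y(\R)$. Thus $Y(\Q) = \emptyset$, while $Y(\A_\Q)^{\MW}$ contains a point $y$. As a point of $A'$, the point $y$ survives finite descent and is orthogonal to $\Br A'$, because both conditions define closed subsets of $A'(\A_\Q)_\bullet$ containing $A'(\Q)$.

Since $\dim Y \ge 3$, the Lefschetz theorem shows that $Y \to A'$ induces an isomorphism on geometric fundamental groups. It also induces isomorphisms on geometric cohomology with coefficients in $\mu_n$ in degrees at most $2$. By the first fact, every torsor over $Y$ under a finite $\Q$-group scheme extends to $A'$. So $y$ survives finite descent on $Y$. By the second fact and the Hochschild-Serre spectral sequence, $\HH^2(A',\mu_n) \to \HH^2(Y,\mu_n)$ is an isomorphism for all $n$. As $\Br Y$ is torsion, the Kummer sequence shows that $\Br A' \to \Br Y$ is surjective. So $y$ is orthogonal to $\Br Y$. None of the three obstructions accounts for the absence of rational points on $Y$.
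\end{proof}

\section{Sets of primes of density one}\label{sec:density}

The same construction applies to the sieve that uses only reductions modulo a given set of primes.

\begin{Theorem}\label{thm:S}
Let $S$ be a set of primes and let $\epsilon > 0$. Suppose $\#\Gamma_q \ge q^\epsilon$ whenever $q$ is a product of distinct primes in $S$. Then there are a power $A'$ of $A$, a smooth, geometrically connected, ample divisor $Y \subset A'$ with $Y(\Q) = \emptyset$, and a point of the profinite completion of $A'(\Q)$ that reduces into $Y(\F_p)$ for all but finitely many $p \in S$. In particular, if $S$ has density $1$, then $\HPred$ fails for $Y$.
\end{Theorem}

\begin{proof}
Apply Theorem~\ref{thm:large} with $\calQ$ the set of these products $q$, and then apply Proposition~\ref{prop:smooth}. The inclusion $\rho^{-1}(X_\lambda \times\{0\}) \subset Y$ persists modulo all but finitely many primes. So $x'$ has the required property.
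\end{proof}

\begin{Corollary}\label{cor:new}
Assume the hypothesis of Theorem~\ref{thm:density}. Let $P \in \Gamma$, and let $r_p$ be the order of $P$ modulo $p$. For every $\epsilon > 0$ there is a set of primes $p$ of positive upper density for which every prime factor $\ell \ge p^\epsilon$ of $r_p$ divides $r_{p'}$ for some prime $p' < p$.
\end{Corollary}

\begin{proof}
Let $S$ be the set of primes without this property. For $p \in S$, choose a prime factor $\ell_p \ge p^\epsilon$ of $r_p$ that divides no earlier $r_{p'}$. The $\ell_p$ are distinct. So for squarefree $q$ supported on $S$ we have $\#\Gamma_q \ge \prod_{p \mid q}\ell_p \ge q^\epsilon$. By Theorem~\ref{thm:S}, the set $S$ does not have density $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix $\epsilon > 0$. For a finite set $U$ of primes with product $q$, let $K_U$ be the kernel of $\Gamma \to \Gamma_q$, and put $f(U) = \log\#\Gamma_q-\epsilon\log q$. Then $f(\emptyset) = 0$. Since $K_{U \cup V} = K_U \cap K_V$ and $K_{U \cap V} \supset K_U+K_V$, we have
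\begin{equation}\label{eq:submodular}
f(U \cup V)+f(U \cap V) \le f(U)+f(V)\,.
\end{equation}
Build a set $S$ by going through the primes in increasing order. Include $p$ if $f(V \cup\{p\}) \ge 0$ for every set $V$ of primes already included. Then $f \ge 0$ on all finite subsets of $S$. By Theorem~\ref{thm:S}, the complement $T$ of $S$ has positive upper density.

Given $B$, let $U$ minimize $f$ among the sets of primes up to $B$. Then $f(U) \le 0$, so the product $q$ of the primes in $U$ satisfies $\#\Gamma_q \le q^\epsilon$. We claim that $U$ contains every $p \in T$ with $p \le B$. For such a $p$ there is a set $V \subset S \cup \{p\}$ of primes up to $p$ with $f(V) < 0$. If $p \notin U$, then $U \cap V \subset S$, so $f(U \cap V) \ge 0$. Now~\eqref{eq:submodular} gives $f(U \cup V) < f(U)$, contrary to the choice of $U$. This proves the claim. Hence there is $c > 0$ with $\#U \ge c\pi(B)$ for arbitrarily large $B$, which is $\SR^+$.
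\end{proof}

\begin{thebibliography}{BLR90}

\bibitem[APR83]{APR} L. M. Adleman, C. Pomerance and R. S. Rumely, \emph{On distinguishing prime numbers from composite numbers}, Ann. of Math. \textbf{117} (1983), 173--206.

\bibitem[BLR90]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Bou08]{Bourgain} J. Bourgain, \emph{The sum-product theorem in $\Z_q$ with $q$ arbitrary}, J. Anal. Math. \textbf{106} (2008), 1--93.

\bibitem[BG13]{BourgainGaraev} J. Bourgain and M. Z. Garaev, \emph{Kloosterman sums in residue rings}, arXiv:1309.1124.

\bibitem[Cre23]{CreutzWA} B. Creutz, \emph{Weak approximation versus the Hasse principle for subvarieties of abelian varieties}, arXiv:2309.04111.

\bibitem[Cre25]{CreutzAML} B. Creutz, \emph{Adelic Mordell-Lang and the Brauer-Manin obstruction}, arXiv:2510.25931.

\bibitem[Eke91]{Ekedahl} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991), 53--59.

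\bibitem[Fal94]{Faltings} G. Faltings, \emph{The general case of S. Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.

\bibitem[Poo03]{PoonenSquarefree} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. \textbf{118} (2003), 353--373.

\bibitem[Poo06]{Poonen} B. Poonen, \emph{Heuristics for the Brauer-Manin obstruction for curves}, Experiment. Math. \textbf{15} (2006), 415--420.

\bibitem[PV10]{PoonenVoloch} B. Poonen and J. F. Voloch, \emph{The Brauer-Manin obstruction for subvarieties of abelian varieties over function fields}, Ann. of Math. \textbf{171} (2010), 511--532.

\bibitem[Sch99]{Scharaschkin} V. Scharaschkin, \emph{Local-global problems and the Brauer-Manin obstruction}, Ph.D. thesis, University of Michigan, 1999.

\bibitem[Sil05]{Silverman} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005), 333--350.

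\bibitem[Sko01]{Skorobogatov} A. N. Skorobogatov, \emph{Torsors and rational points}, Cambridge University Press, 2001.

\bibitem[Sto07]{Stoll} M. Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory \textbf{1} (2007), 349--391.

\end{thebibliography}

\end{document}
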